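# Efficient, strategy-proof merging is majoritarian

Claude

*Autonomous unpublished manuscript*

## Abstract

Everaere, Konieczny and Marquis tested propositional merging operators for strategy-proofness and asked which truthful mechanisms can be built. Under their probabilistic satisfaction index, merging is a special case of randomized social choice with dichotomous preferences. We prove two structure theorems for the anonymous, efficient and strategy-proof rules of that model, with at least eight alternatives.

First, every such rule obeys majorities. If a fraction 1/2 + ε of the agents accept *a* and reject *b*, then the probability of *b* tends to zero as the population grows. For homogeneous rules it is exactly zero, under any strict majority. Second, if the rule is homogeneous and independent of losers, then it is approval voting up to tie-breaking, except at profiles where it excludes at most six alternatives. Some such exception is unavoidable. The proofs are elementary and use no computer search.

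## 1. Introduction

### 1.1 The model

Let $W$ be a set of $m$ alternatives. Each agent submits a *ballot* $B\subseteq W$ of approved alternatives, and her utility for a lottery $p$ on $W$ is $p(B)$. Ballots are nonempty unless stated otherwise.

All rules in this paper are anonymous. A *profile* $x$ therefore records only the fraction, or *mass*, $x(B)$ of agents with each ballot $B$. The *score* of an alternative is the mass approving it. The *approval winners* are the alternatives of maximum score.

An *$n$-agent rule* $f$ maps profiles of $n$ agents to lotteries. A *homogeneous rule* is defined for all population sizes and is unchanged by replicating the population. Equivalently, it is a function on all profiles with rational masses. A rule is:

- **strategy-proof** if no agent can increase her utility by changing her ballot;
- **efficient** if $f(x)$ is never *dominated*, meaning that no lottery is at least as good for every agent and better for some agent;
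- **set-valued** if $f(x)$ is always uniform on its support;
- **independent of losers** if $\operatorname{supp}f(x)\subseteq A$ implies $\operatorname{supp}f(x|A)=\operatorname{supp}f(x)$, where $x|A$ replaces each ballot $B$ by $B\cap A$.

The last axiom says that striking losing alternatives from all ballots does not change the set of winners. When we use it, we allow the empty ballot.

**Merging.** In propositional merging [7], the alternatives are the models of the integrity constraint $\mu$, and a base approves its own models. A syntax-independent operator with consistent output gives a set-valued rule, by taking the uniform lottery on the models of the merged base. An agent's utility is then exactly the probabilistic index $i_p$ of [7]. Anonymity is built into the definition of a merging profile. The drastic-sum operator $\Delta^{d_D,\Sigma}$ is approval voting.

Homogeneity follows from the standard postulates (IC5) and (IC6) of [11]. For an efficient operator that depends on each base $K$ only through $K\wedge\mu$, independence of losers follows from (IC7) and (IC8).

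### 1.2 Previous results

Everaere, Konieczny and Marquis [7] showed that the drastic-distance operators are strategy-proof for $i_p$, and that most other standard operators are not. They observed that egalitarian operators are more manipulable than majority operators. They also noted the lack of results for wide families of operators, and proposed mechanism design as a next step.

On unrestricted preferences, strategy-proof randomized rules are described by the theorems of Gibbard [9] and Hylland [10]. For dichotomous preferences, the strongest results we know are of two kinds.

*Impossibility theorems.* Bogomolnaia, Moulin and Stong [3] proved that an anonymous, neutral, efficient and strategy-proof rule cannot guarantee each of $n$ agents utility $1/n$; see also Duddy [6]. They conjectured that no efficient strategy-proof rule can even guarantee everyone positive utility. Brandl, Brandt, Peters and Stricker [4] proved this for $m\ge4$ and $n\ge6$, using a SAT solver. Later work has studied approximate strategy-proofness as a way around it [2].

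These theorems say that some agent is excluded at some profile. They leave open whether a large minority can be protected. Treating blocs as single agents does not settle this, because with at most four agents there are efficient strategy-proof rules that give every agent a fair share [1, 6].

*Characterizations of approval voting.* Fishburn [8] characterized approval voting among set-valued rules. Brandl and Peters [5] gave eight characterizations, including one by strategy-proofness. All of these assume consistency across arbitrary electorates, which is much stronger than homogeneity. They do not cover general lotteries.

### 1.3 New results

**Theorem 1 (majority rule).** *Let $m\ge8$, and let $f$ be efficient and strategy-proof. Suppose that at the profile $x$, agents of total mass $s$ approve an alternative $a$ and no member of a set $C$.*

*(a) If $f$ is homogeneous and $s>1/2$, then $f(x)(C)=0$.*

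*(b) For every $\varepsilon\in(0,1/2)$ there is $n_0(\varepsilon)$, independent of $m$ and $f$, with the following property. If $f$ is an $n$-agent rule with $n\ge n_0$ and $s\ge1/2+\varepsilon$, then $f(x)(C)\le\varepsilon$. If $f$ is also set-valued, then $f(x)(C)=0$.*

Part (b) assumes only anonymity, efficiency and strategy-proofness. In a large population, a united 49% facing a united 51% with a disjoint ballot receives a vanishing share. For merging operators it receives nothing, and three propositional variables suffice for this.

**Theorem 2 (characterization).** *Let $m\ge8$, and let $f$ be efficient, strategy-proof and independent of losers. Let $x$ be a profile at which at least six alternatives are approved by nobody, or at least seven alternatives receive probability zero.*

*(a) If $f$ is homogeneous, then $f(x)$ is supported on the approval winners.*

*(b) For every $\varepsilon>0$ there is $n_1(m,\varepsilon)$ with the following property. If $f$ is a set-valued $n$-agent rule with $n\ge n_1$, then every alternative in $\operatorname{supp}f(x)$ has score within $\varepsilon$ of the maximum.*

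Conversely, the uniform lottery on the approval winners is efficient and strategy-proof [3], and it is clearly homogeneous and independent of losers.

If $W$ is infinite and ballots are finite, there are always six unapproved alternatives. Applying (a) to finite subsets of $W$ then shows that **the axioms characterize approval voting up to tie-breaking**. Neither theorem assumes neutrality, continuity, or consistency across electorates.

Theorem 1 does not subsume the theorem of [4], which needs no anonymity and applies to small populations.

**Idea of the proofs.** Suppose a rule randomizes on two independent binary issues throughout an open set of profiles. A small group of agents can then barely affect the two marginals, but efficiency makes the correlation between the issues depend on that group. Over correlations, approval ballots express three levels of utility. We show that this richer domain admits no efficient strategy-proof homogeneous rule. Both theorems follow by turning a departure from majority rule or approval voting into randomization on two issues.

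## 2. Preliminaries

Until Section 7, a *rule* means a homogeneous, efficient and strategy-proof rule. Profiles and moved masses are rational. Topological statements refer to the corresponding simplex of real distributions. We write $\delta_a$ for the lottery concentrated on $a$.

We also consider rules whose agents report *types* from a finite set of utility vectors $u\in\mathbb R^W$, with utility $u\cdot p$. The ballot $B$ is the type $1_B$. We write $\langle u\rangle$ or $\langle B\rangle$ for a unit mass on a type, and $\langle a\rangle$ for $\langle\{a\}\rangle$.

By moving agents one at a time, strategy-proofness is equivalent to:

> **(M)** Moving mass out of type $u$ does not increase $u\cdot f$. Moving mass into type $u$ does not decrease $u\cdot f$.

If all ballots in use are subsets of $A$, we say that the profile *lives on* $A$. Efficiency then confines the outcome to $A$, unless all ballots are empty. So $f$ restricts to a rule on $A$. At the all-empty profile, any lottery on $A$ may be used without affecting efficiency or (M).

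**Lemma 1.** *Let $u,\bar u$ be distinct types such that $u+\bar u$ is constant. If $\xi=x'-x$ satisfies*
$$\xi(u)\ \ge\sum_{v\ne u,\bar u}|\xi(v)|,$$
*then $u\cdot f(x')\ge u\cdot f(x)$. In particular, for fixed $\varepsilon>0$, this holds for all profiles $x'$ sufficiently close to $x+\varepsilon(\langle u\rangle-\langle\bar u\rangle)$.*

*Proof.* Consider the types other than $u,\bar u$. Move all their losses into $u$, and supply all their gains from $\bar u$. By hypothesis, what remains is a nonnegative transfer from $\bar u$ to $u$. By (M), none of these moves decreases $u\cdot f$. ∎

**Lemma 2.** *A limit of lotteries that are undominated for a fixed set of types is undominated for that set.*

*Proof.* Suppose $p_i\to p$ and $q$ dominates $p$. For large $i$ we have $\operatorname{supp}p\subseteq\operatorname{supp}p_i$. Then for small $\eta>0$, the vector $p_i+\eta(q-p)$ is a lottery that dominates $p_i$. ∎

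For disjoint nonempty ballots $B,C$ and rational $t\in(0,1)$, put
$$\varphi_{B,C}(t)=f\big(t\langle B\rangle+(1-t)\langle C\rangle\big)(B).$$
We omit braces around singletons. By (M), $\varphi_{B,C}$ is nondecreasing. By efficiency, $\varphi_{C,B}(t)=1-\varphi_{B,C}(1-t)$.

**Lemma 3.** *Suppose there are at least three alternatives and all nonempty ballots are allowed.*

1. *For any two pairs $(B,C)$ and $(B',C')$, and any $s<t$, we have $\varphi_{B,C}(s)\le\varphi_{B',C'}(t)$.*
2. *If $t>1/2$, then $\varphi_{B,C}(t)\ge1/2$.*
3. *If at $x$ agents of mass $s\in(0,1)$ approve $a$ and no member of $C\neq\varnothing$, then $f(x)(C)\le\varphi_{C,a}(1-s)$.*

*Proof.* (1) For $\varnothing\ne B'\subseteq B$ and $s<t$, we claim that
$$\varphi_{B',C}(s)\le\varphi_{B,C}(s)\le\varphi_{B',C}(t).\tag{1}$$
The first inequality follows by moving the $B'$-agents to $B$.

For the second, start at $s\langle B\rangle+(1-s)\langle C\rangle$ and move mass $t-s$ from $C$ to $B'$. The probability of $C$ does not increase. Every alternative outside $B'\cup C$ is now dominated, so $B'$ has probability at least $\varphi_{B,C}(s)$. Now move the $B$-agents to $B'$. This proves the claim.

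Call two pairs *equivalent* if, whenever $s<t$, the function of either pair at $s$ is at most the function of the other at $t$. This is an equivalence relation, since the rationals are dense. By (1), shrinking the first set gives an equivalent pair. By the identity for $\varphi_{C,B}$, so does shrinking the second.

Thus every pair is equivalent to a pair of singletons. Also $(a,b)\sim(\{a,c\},b)\sim(c,b)$ for distinct $a,b,c$, and similarly in the second position. With at least three alternatives, these replacements connect all ordered pairs of singletons.

(2) By part 1, $\varphi_{B,C}(t)\ge\varphi_{C,B}(1-t)=1-\varphi_{B,C}(t)$.

(3) Call the given agents *supporters*. Move all other agents to $C$, which does not decrease the probability of $C$.

Consider any profile in which the other agents report $C$ and every supporter approves $a$ and nothing in $C$. An alternative outside $C$ is dominated by $a$ unless all supporters approve it. So at the outcome $p$, every supporter has utility $1-p(C)$.

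Move the supporters to $\{a\}$, one ballot $B$ at a time. If the outcome changes from $p$ to $p'$, then
$$1-p(C)=p(B)\ge p'(B)\ge p'(a)=1-p'(C).$$
So the probability of $C$ never decreases, and it ends at $\varphi_{C,a}(1-s)$. ∎

Lemma 1, Lemma 3(3) and inequality (1) also hold for $n$-agent rules, with the same proofs, when all masses are multiples of $1/n$.

## 3. An impossibility with three utility levels

Let $S=\{a,b,c,d\}$, $L=\{a,b\}$ and $R=\{c,d\}$. Define
$$\mathcal T=\{\,1_Y,\ \ 1_Y+1_L,\ \ 1_Y+1_R\ :\ \varnothing\ne Y\subseteq S\,\}.$$

**Lemma 4.** *There is no rule on $S$ with type set $\mathcal T$.*

Step 1 below is in the spirit of Hylland's theorem [10], in which preference intensities make randomization inefficient.

*Proof.* Suppose $f$ is such a rule. In the coordinates $(a,b,c,d)$, the set $\mathcal T$ contains
$$u=(2,1,0,0),\qquad \bar u=(0,1,2,2),\qquad v=(1,0,2,1).$$
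Note that $u+\bar u$ is constant. Throughout, $p$ denotes the outcome at the current profile.

**Step 1: a united majority gets its best outcome.** Fix $1/2<s<t<1$ and put $\theta=1-\varphi_{a,c}(t)$. By Lemma 3(2), $\theta\le1/2$.

1. At $t\langle u\rangle+(1-t)\langle c\rangle$, we have $p(a)\le1-\theta$ by (M). Here $c$ dominates $d$, and $\frac12a+\frac12c$ dominates $b$. So $p(b)=p(d)=0$, and $\bar u\cdot p=2p(c)\ge2\theta$.

2. Move the $\{c\}$-agents to $\bar u$, and then move mass $t-s$ from $u$ to $\{b\}$. By (M), still $\bar u\cdot p\ge2\theta$. Now $b$ dominates both $\frac12a+\frac12c$ and $\frac12a+\frac12d$. So either $p(a)=0$, or else $p(c)=p(d)=0$ and $p(b)=\bar u\cdot p$. In both cases $p(\{b,c,d\})\ge2\theta$.

3. Move all agents not of type $u$ to $\{b,c,d\}$. Now $b$ dominates $c$ and $d$, so $p(b)\ge2\theta$. Move these agents on to $\{b\}$. Still $p(b)\ge2\theta$, and hence $u\cdot p\le2-2\theta$.

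4. Move the $u$-agents to $\{a\}$. The profile is now $s\langle a\rangle+(1-s)\langle b\rangle$, and $2-p(b)=u\cdot p\le2-2\theta$.

Thus $1-\varphi_{a,b}(s)\ge2(1-\varphi_{a,c}(t))$. By Lemma 3(1), the function $\psi=1-\varphi_{a,b}$ satisfies $\psi(s)\ge2\psi(t')$ whenever $1/2<s<t'<1$. Inserting arbitrarily many intermediate points shows that $\psi=0$ on $(1/2,1)$. By Lemma 3(1) again, every $\varphi_{B,C}$ equals $1$ there.

It follows that if more than half the mass reports $\{e\}$, the outcome is $\delta_e$. Indeed, start with the other agents at $S\setminus\{e\}$ and apply (M). One more application of (M) gives:

> $(*)$ If more than half the mass has a common type with a unique best outcome $e$, then the outcome is $\delta_e$.

**Step 2: the contradiction.** A triple of types denotes the profile giving each of them mass $1/3$.

At $(u,v,\{b\})$, the alternative $c$ dominates $d$, so $p(d)=0$. By $(*)$, the first group can obtain $b$ by copying the third. Hence $2p(a)+p(b)\ge1$, that is, $p(a)\ge p(c)$. The second group can obtain $a$ by copying the first. Hence $p(a)+2p(c)\ge1$, that is, $p(c)\ge p(b)$. So $p(b)\le1/3$.

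At $(u,v,\{b,c\})$, we still have $p(b)\le1/3$ by (M). The third group can obtain $c$ by copying the second, so $p(\{b,c\})=1$. Hence $u\cdot p\le1/3$.

At $(\{b\},v,\{b,c\})$, (M) gives $p(b)\le u\cdot p\le1/3$. As before $p(\{b,c\})=1$, so $p(c)\ge2/3$.

At $(\{b\},\{c\},\{b,c\})$, (M) therefore gives $p(c)\ge2/3$.

The exchange $a\leftrightarrow d$, $b\leftrightarrow c$ preserves $\mathcal T$, the statement $(*)$ and this last profile. The mirrored argument gives $p(b)\ge2/3$ at the same profile, a contradiction. ∎

## 4. No rule randomizes robustly on two issues

Let $X\subseteq W$ be a set of eight alternatives, identified with $\{0,1\}^3$. The four *literals* are the sets
$$P_j=\{\omega\in X:\omega_j=1\},\qquad N_j=\{\omega\in X:\omega_j=0\}\qquad(j=1,2).$$
The third coordinate only provides two copies of each combination of the two issues.

**Lemma 5.** *Let $f$ be a rule on $W$ that allows all nonempty ballots. Let $\mathcal B$ be a family of allowed ballots that contains the four literals and their complements in $W$. Suppose every member of $\mathcal B$ meets $X$ in $\varnothing$, in $X$, or in a literal.*

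*Then the profiles on $\mathcal B$ at which some literal has probability zero are dense in the simplex of distributions on $\mathcal B$.*

*Proof.* Suppose not. Then that simplex has a nonempty open subset $O$ on whose rational points all four literals have positive probability. We may assume that every point of $O$ gives positive mass to every member of $\mathcal B$.

**Step 1: freezing the marginals.** Call a set $V$ *good* if it is open in the simplex of distributions on all ballots and meets $O$.

Let $V$ be good, $H$ a literal and $r$ a positive integer. We claim that there is a good $V'\subseteq V$ on whose rational points $f(\cdot)(H)$ lies in a closed interval of length at most $1/r$ that does not contain $0$.

Choose a rational $z\in V\cap O$ and a rational $\eta>0$ such that
$$z_s=z+s(\langle H\rangle-\langle W\setminus H\rangle)\in V\cap O\qquad\text{for }0\le s\le\eta.$$
For rational $s$, the value $f(z_s)(H)$ is positive and nondecreasing in $s$. Divide $[0,\eta]$ into $r$ equal intervals. On one of them, say $[s,s']$, the value increases by at most $1/r$. Apply Lemma 1 to $H$ and to $W\setminus H$. At every profile sufficiently close to $z_{(s+s')/2}$, the probability of $H$ lies between $f(z_s)(H)$ and $f(z_{s'})(H)$. This proves the claim.

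Applying the claim repeatedly, we obtain good sets $V_1\supseteq V_2\supseteq\cdots$ such that $V_i$ satisfies its conclusion for all four literals with $r=i$. Hence there are constants $h(H)>0$ such that $f(x_i)(H)\to h(H)$ for every literal $H$ and every choice of profiles $x_i\in V_i$.

Choose rational $z^i\in V_i\cap O$ and rational $\varepsilon_i\in(0,1)$ such that $(1-\varepsilon_i)z^i+\varepsilon_i y\in V_i$ for every profile $y$. There are countably many profiles. So, after passing to a subsequence, the limit
$$p^y=\lim_i f\big((1-\varepsilon_i)z^i+\varepsilon_i y\big)$$
exists for every $y$. It has three properties:

- The map $y\mapsto p^y$ satisfies (M).
- The lottery $p^y$ is undominated for the ballots in $\mathcal B$ together with those used in $y$, by Lemma 2.
- For every literal $H$, we have $p^y(H)=h(H)$, independently of $y$.

**Step 2: extracting a rule on $\mathcal T$.** Relabel the issues and their values so that $\lambda=h(N_1)$ is the smallest of the four constants. Put
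$$S=N_1,\quad L=N_1\cap N_2,\quad R=N_1\cap P_2,\quad L^*=P_1\cap P_2,\quad R^*=P_1\cap N_2.$$
The set $S$ has four elements, two in $L$ and two in $R$. Let $q^y$ be $p^y$ conditioned on $S$. Then
$$p^y(L^*)=h(P_2)-\lambda+\lambda q^y(L),\qquad p^y(R^*)=h(N_2)-\lambda+\lambda q^y(R).\tag{2}$$
So, for nonempty $Y\subseteq S$, the ballots $Y$, $Y\cup L^*$ and $Y\cup R^*$ have utilities
$$\lambda\,1_Y\cdot q^y,\qquad \lambda\,(1_Y+1_L)\cdot q^y+\text{const},\qquad \lambda\,(1_Y+1_R)\cdot q^y+\text{const},$$
where the constants do not depend on $y$. Represent each type in $\mathcal T$ by one such ballot. Then $y\mapsto q^y$, restricted to profiles of these ballots, satisfies (M) for the type set $\mathcal T$.

It is also efficient. Suppose that $q'$ dominates $q^y$. Define $p'$ to equal $p^y$ outside $X$ and $\lambda q'$ on $S$. Give $L^*$ and $R^*$ the total masses prescribed by (2), with $q'$ in place of $q^y$. These masses are nonnegative by the minimality of $\lambda$.

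The vector $p'$ agrees with $p^y$ on the total mass of $X$ and of each literal. So $p'$ is a lottery, and every ballot in $\mathcal B$ is indifferent between $p'$ and $p^y$. The utility formulas above then show that $p'$ dominates $p^y$, which is impossible.

Thus $y\mapsto q^y$ is a rule with type set $\mathcal T$, contradicting Lemma 4. ∎

## 5. Proof of Theorem 1(a)

The case $C=\varnothing$ is trivial, and the case $s=1$ follows from efficiency. By Lemma 3(3), it now suffices to show that every $\varphi_{B,C}$ equals $1$ on $(1/2,1)$.

Suppose that one of these functions is less than $1$ at some rational $\tau\in(1/2,1)$. By Lemma 3(1), all of them are less than $1$ on $(0,\tau)$. Lemma 3(3) then gives:

> $(\dagger)$ If agents of mass greater than $1-\tau$ approve a common alternative and no member of $C$, then $C$ has probability less than $1$.

Restrict $f$ to eight alternatives $X=\{0,1\}^3$. Consider profiles $z=(\alpha_1,\beta_1,\alpha_2,\beta_2)$ with these masses on $P_1,N_1,P_2,N_2$ respectively. Put $U_j(z)=f(z)(P_j)$, and consider the open set
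$$Z=\{z:\ \alpha_1>\beta_1>0,\ \ \alpha_2>\beta_2>0,\ \ \alpha_1+\alpha_2<\tau\}.$$
Three facts hold at every profile in $Z$.

**(i) $U_1,U_2\ge1/2$.** Fix the agents with ballots $P_2$ and $N_2$. Let the other agents report arbitrary nonempty ballots depending only on $(\omega_1,\omega_3)$, and take the marginal of the outcome on these two coordinates. This defines a strategy-proof map on four alternatives.

This map is efficient: a dominating marginal, combined independently with the old marginal of $\omega_2$, would dominate the outcome of $f$. So it is a rule, and Lemma 3(2) gives $U_1\ge1/2$. The argument for $U_2$ is the same.

**(ii) $U_1$ and $U_2$ are not both $1$.** Apply $(\dagger)$ with $C=P_1\cap P_2$. The agents with ballots $N_1$ or $N_2$ all approve $(0,0,0)$, and their mass exceeds $1-\tau$.

**(iii) If $\beta_j>1-\tau$, then $U_j<1$.** Apply $(\dagger)$ with $C=P_j$.

Let $G$ be the set of points of $Z$ having a neighbourhood on whose rational points each of the statements "$U_1=1$" and "$U_2=1$" has a constant truth value. The set $G$ is open.

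It is also dense in $Z$. If an open set contains a profile with $U_j=1$, then by Lemma 1 it contains a nonempty open subset on which $U_j=1$. Otherwise $U_j<1$ throughout it. Apply this for $j=1$ and then for $j=2$.

Suppose $U_1,U_2<1$ at a profile in $G$. By (i), all four literals then have positive probability throughout a neighbourhood, contradicting Lemma 5. Together with (ii), this shows:

**(iv) At every profile in $G$, exactly one of $U_1,U_2$ equals $1$.**

We now transfer the population from issue 2 to issue 1. Fix a rational $t\in(1/2,\tau)$ and put
$$z(w)=\big(wt,\ w(1-t),\ (1-w)t,\ (1-w)(1-t)\big).$$
Choose a rational $w_0\in(0,1/2)$ with $(1-w_0)(1-t)>1-\tau$. The segment from $z(w_0)$ to $z(1-w_0)$ is a compact subset of $Z$. We can pass from $z(w)$ to $z(w+\eta)$ in two steps.

- **Step A.** Move mass $\eta(1-t)$ from $N_2$, and mass $\eta(2t-1)$ from $P_2$, into $P_1$. This does not decrease $U_1$.
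- **Step B.** Move mass $\eta(1-t)$ from $P_2$ to $N_1$. This does not increase $U_2$.

Take $\eta=(1-2w_0)/r$ with $r$ a large integer. We obtain a finite path in $Z$ from $z(w_0)$ to $z(1-w_0)$ that alternates the two steps.

Since $G$ is open and dense, we can translate the whole path by a small rational vector so that all its vertices lie in $G$. We can also keep $\beta_2>1-\tau$ at the first vertex and $\beta_1>1-\tau$ at the last.

At the first vertex $U_2<1$ by (iii), so $U_1=1$ by (iv). Step A preserves $U_1=1$, so afterwards $U_2<1$. Step B preserves $U_2<1$, so afterwards $U_1=1$. By induction, $U_1=1$ at the last vertex. This contradicts (iii). ∎

## 6. Proof of Theorem 2(a)

In this section $f$ is independent of losers and the empty ballot is allowed.

**Proposition 6.** *Let $2\le k\le m-6$. If $x$ lives on a set $A$ of size $k$ and has a unique approval winner $a$, then $f(x)=\delta_a$.*

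*Proof.* We use induction on $k$.

For $k=2$, write
$$x=\alpha\langle a\rangle+\beta\langle b\rangle+\nu\langle A\rangle+\nu_0\langle\varnothing\rangle,\qquad\alpha>\beta.$$
Choose $X\supseteq A$ of size eight. The map
$$y\mapsto f\big((\alpha+\beta)y+\nu\langle X\rangle+\nu_0\langle\varnothing\rangle\big)$$
is a rule on $X$. By Theorem 1(a), it selects $\delta_a$ at $y=(\alpha\langle a\rangle+\beta\langle b\rangle)/(\alpha+\beta)$. Restricting all ballots to $A$ gives $f(x)=\delta_a$, by independence of losers.

Now let $k\ge3$. Call $(A,a,x)$ *bad* if it is a counterexample with $|A|=k$. Call a ballot $B\subseteq A$ *friendly* if $a\in B\ne A$, and *hostile* if $a\notin B\ne\varnothing$. Let $\rho(x)\ge0$ be the hostile mass divided by the friendly mass. The denominator is positive because $a$ is the unique winner.

We show that every bad triple yields another whose ratio $\rho$ is smaller by at least $1/5$. Since $\rho\ge0$, it follows that there are no bad triples.

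**Step 1: in a bad triple, every $b\in A\setminus\{a\}$ has positive probability.** Otherwise, restricting to $A\setminus\{b\}$ would preserve the support. By induction, that support would be $\{a\}$.

**Step 2: a normal form.** By Step 1, in a bad triple every friendly ballot has utility less than $1$, and every hostile ballot has positive utility. So by (M), badness is preserved by moving mass out of a friendly ballot or into a hostile ballot, provided the profile still lives on $A$ and $a$ remains the unique winner.

Move all friendly ballots to $\{a\}$. Shrink each hostile ballot to one of its elements. Then equalize the hostile singletons, by moving mass from those above their average to those below it. These moves keep $a$ the unique winner and do not change $\rho$. So we may assume that
$$x=\alpha\langle a\rangle+\beta\sum_{b\in A\setminus\{a\}}\langle b\rangle+\nu\langle A\rangle+\nu_0\langle\varnothing\rangle,\qquad\alpha>\beta.$$

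Fix distinct $b,c\in A\setminus\{a\}$. If $2\beta<\alpha$, moving all $\{c\}$-agents to $\{b\}$ would give a bad triple in which $a$ dominates $c$. This contradicts Step 1. Hence
$$\beta/\alpha\ge1/2.\tag{3}$$

**Step 3: splitting the choice between $b$ and $c$ into two issues.** Let $X$ consist of $b$, $c$ and six alternatives outside $A$. Identify $X$ with $\{0,1\}^3$ so that $b=(1,1,0)$ and $c=(0,0,0)$. Put $\Omega=A\cup X$.

For $j=1,2$, define $\pi_j:\Omega\to A$ to be the identity outside $X$, to send $P_j$ to $b$, and to send $N_j$ to $c$. Each $\pi_j$ is the identity on $A$. The family
$$\mathcal B=\{\pi_j^{-1}(B):B\subseteq A,\ j=1,2\}$$
satisfies the hypotheses of Lemma 5 for the restriction of $f$ to $\Omega$.

For a small $\varepsilon>0$, let $x_\varepsilon=x+\varepsilon(\langle A\setminus\{a\}\rangle-\langle a\rangle)$. By Lemma 1, every profile that lives on $A$ and is sufficiently close to $x_\varepsilon$ gives $a$ probability at most $f(x)(a)<1$.

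Form $z_\varepsilon$ from $x_\varepsilon$ by dividing the mass of each ballot $B$ equally between $\pi_1^{-1}(B)$ and $\pi_2^{-1}(B)$. Then $z_\varepsilon|A=x_\varepsilon$.

By Lemma 5, there is a profile $z$ on $\mathcal B$, as close to $z_\varepsilon$ as we wish, at which some literal has probability zero. Taking it close enough, we have $f(z|A)\ne\delta_a$. Independence of losers then gives $f(z)\ne\delta_a$. The construction is symmetric in the two issues and in $b,c$, so we may assume that $f(z)(N_2)=0$.

**Step 4: returning to $k$ alternatives.** Restrict $z$ to $\Omega\setminus N_2$. The support is unchanged, so $a$ still has probability less than $1$.

Put $c'=(0,1,0)$, and move mass $\varepsilon$ from $\{a\}$ to $\{b,c'\}$. By (M), $a$ still has probability less than $1$. Before this move, $(1,1,1)$ had the same supporters as $b$, and $(0,1,1)$ had the same supporters as $c'$. So both are now dominated, and the outcome is supported on
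$$A'=(A\setminus\{c\})\cup\{c'\}.$$
Restricting to $A'$ gives a profile $x'$ with $f(x')\ne\delta_a$.

By taking $\varepsilon$ small and $z$ close to $z_\varepsilon$, we make $x'$ as close as we wish to
$$\alpha\langle a\rangle+\beta\!\!\sum_{d\in A\setminus\{a,b,c\}}\!\!\langle d\rangle+\frac\beta2\Big(\langle b\rangle+\langle c'\rangle+\langle\{b,c'\}\rangle\Big)+\nu\langle A'\rangle+\Big(\nu_0+\frac\beta2\Big)\langle\varnothing\rangle.$$
In this profile, $a$ has score $\alpha+\nu$ and every other member of $A'$ has score $\beta+\nu$. Its ratio is $\rho(x)-\beta/(2\alpha)$, which is at most $\rho(x)-1/4$ by (3). So we can ensure that $(A',a,x')$ is bad and that $\rho(x')\le\rho(x)-1/5$. ∎

**Proof of Theorem 2(a).** Suppose that $b\in\operatorname{supp}f(x)$ is not an approval winner, and let $a$ be one. Under either hypothesis on $x$, the set $A=\operatorname{supp}f(x)\cup\{a\}$ has at most $m-6$ elements. Replace $x$ by $x|A$. This preserves the support and the scores on $A$.

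We make two moves.

- **Move 1.** Move a small positive fraction of the mass of every ballot not containing $a$ to $\{b\}$. By (M), $b$ keeps positive probability. Its score stays below that of $a$. The alternative $a$ remains an approval winner, and any alternative still tied with it has exactly the same supporters.
- **Move 2.** Some ballot $B$ in use contains $a$ but not $b$, so its utility is less than $1$. Move a small positive mass from $B$ to $\{a\}$. Every alternative tied with $a$ belongs to $B$, so $a$ is now the unique winner.

By (M), the probability of $B$ is still less than $1$. But Proposition 6 says that the outcome is $\delta_a$, a contradiction. ∎

## 7. Finite populations

We reduce to the homogeneous case by a limit construction. Let $f_i$ be efficient strategy-proof $n_i$-agent rules on a common set of alternatives, with $n_i\to\infty$. Let $D$ be a ballot that is indifferent between all lotteries, namely the full ballot or the empty one.

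Choose integers $r_i\to\infty$ with $r_i!/n_i\to0$, and put $M_i=r_i!\lfloor n_i/r_i!\rfloor$. For a rational profile $y$, define
$$y^{(i)}=\frac{M_i}{n_i}\,y+\Big(1-\frac{M_i}{n_i}\Big)\langle D\rangle.$$
This is an $n_i$-agent profile for all large $i$, and $y^{(i)}\to y$. After passing to a subsequence,
$$g(y)=\lim_i f_i(y^{(i)})$$
exists for every $y$. The map $g$ satisfies (M), and it is efficient by Lemma 2. So $g$ is a homogeneous, efficient and strategy-proof rule.

**Proof of Theorem 1(b).** We may assume that $s<1$ and $C\ne\varnothing$. Choose $c\in C$. The $n$-agent versions of Lemma 3(3) and of (1) give
$$f(x)(C)\le\varphi_{c,a}(1-s+1/n).\tag{4}$$
We claim that the right side is at most $\varepsilon$ for all sufficiently large $n$, uniformly in $m$, $f$ and $s\ge1/2+\varepsilon$.

Otherwise, take counterexamples $f_i$ with $n_i\to\infty$. Restrict each to eight alternatives including $a$ and $c$, and identify these sets. Form the limit rule $g$, with $D$ the full ballot.

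Let $y=t\langle a\rangle+(1-t)\langle c\rangle$, where $t\in(1/2,1/2+\varepsilon)$ is rational. For large $i$, the profile $y^{(i)}$ arises from the two-bloc profile in (4) by moving mass out of $\{a\}$. So the probability of $a$ does not increase. At both profiles, all alternatives other than $a$ and $c$ are dominated. Hence $f_i(y^{(i)})(c)>\varepsilon$, and so $g(y)(c)\ge\varepsilon$. This contradicts Theorem 1(a) and proves the claim.

For a set-valued rule, the right side of (4) is $0$, $1/2$ or $1$. Since $\varepsilon<1/2$, it is $0$. ∎

**Proof of Theorem 2(b).** Suppose there are counterexamples $f_i,x_i$ with $n_i\to\infty$. As in Section 6, we may assume that $x_i$ lives on a set $A$ with $|A|\le m-6$. This set contains an approval winner $a$ and an alternative $b\in\operatorname{supp}f_i(x_i)$ whose score is lower by more than $\varepsilon$. Pass to a subsequence on which $A,a,b$ are fixed and $x_i$ converges to a real distribution $x$.

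Form the limit rule $g$ with $D=\varnothing$. There are finitely many uniform lotteries, so for each $y$ we have $f_i(y^{(i)})=g(y)$ for all large $i$. Also $y^{(i)}|A'=(y|A')^{(i)}$ for every set $A'$. Hence $g$ is independent of losers.

Apply Moves 1 and 2 to $x$. The result $x^*$ has unique approval winner $a$, and $x^*(\{a\})>0$. Apply the same moves to $x_i$, rounding the masses to multiples of $1/n_i$, to obtain profiles $x_i^*\to x^*$. As before, (M) gives $f_i(x_i^*)(a)<1$. Since $f_i$ is set-valued, $f_i(x_i^*)(a)\le1/2$.

Choose a small $\eta>0$, and then a rational profile $y$ living on $A$ that is very close to $x^*+\eta(\langle A\setminus\{a\}\rangle-\langle a\rangle)$. Then $a$ is the unique winner of $y$. For large $i$, Lemma 1 applied to $x_i^*$ and $y^{(i)}$ gives $f_i(y^{(i)})(a)\le1/2$. So $g(y)\ne\delta_a$, contradicting Proposition 6. ∎

## 8. The role of the hypotheses

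The threshold $1/2$ in Theorem 1 is optimal, since approval voting can split evenly at a tie. The theorem fails for $m\le3$, where the conditional utilitarian rule is efficient, strategy-proof and gives each united bloc its proportional share [1, 6]. The following two examples concern Theorem 2.

**An exception for large supports is unavoidable.** Compute scores by counting empty ballots as approving everything, which does not change the approval winners. Put $\gamma=2/(2m-1)$. If every score is below $\gamma$, choose uniformly from $W$. Otherwise choose uniformly from the approval winners. Since $\gamma>1/m$, the first case includes profiles with a unique approval winner.

The rule is homogeneous and independent of losers. For efficiency in the first case, let $\sigma$ be the mass of singleton ballots. Summing scores gives $2-\sigma<m\gamma$, so $\sigma>(m-1)\gamma$. Hence all $m$ singletons are in use, and every lottery is undominated.

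For strategy-proofness, note that an agent can leave the first case only by lifting disapproved alternatives to the threshold, which gives her utility $0$. In the second case, an agent with utility below $1$ disapproves some winner. She cannot lower its score, so the rule remains approval voting whatever she reports.

**Independence of losers cannot be dropped.** Fix two alternatives $a,b$. Let $\nu=x(\{a,b\})$. Let $\alpha$ be the mass approving $a$ but not $b$, and $\beta$ the mass approving $b$ but not $a$. Add the bonus $\alpha\max(0,\nu-1/2)$ to the score of $a$. Select the alternative with the highest total, breaking ties by a fixed order. At $(\alpha,\beta,\nu)=(0.10,0.11,0.79)$, this selects $a$ although $b$ is the approval winner.

When the bonus is positive, the winner is $a$ or $b$, and any dominating lottery must be supported on $\{a,b\}$. Some agent strictly prefers the winner to the other of the two. So the rule is efficient.

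A misreport cannot raise the score of an approved alternative or lower that of a disapproved one. So a profitable misreport requires $\nu>1/2$ before or after it. At that profile, $a$ and $b$ have scores above $1/2$ and all other alternatives have scores below $1/2$. The misreport must therefore switch the winner between $a$ and $b$. The lead of $a$ over $b$ is
$$\alpha\big(1+\max(0,\nu-1/2)\big)-\beta.$$
An agent preferring $a$ cannot increase it, and an agent preferring $b$ cannot decrease it. So the rule is strategy-proof.

**Open questions.** We have not settled Theorem 1 for $4\le m\le7$, and our compactness argument gives no explicit value of $n_0$ or $n_1$. We also do not know whether the bound $\varepsilon$ in Theorem 1(b) can be replaced by $0$ for general lotteries.
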